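\documentclass{article}
\title{Muttalib--Borodin processes and inhomogeneous last passage percolation: all the edge limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, mathtools, hyperref}
\usepackage[margin=0.9in]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\FTW{F_{\rm TW}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newenvironment{rem}{\begin{remark}\normalfont}{\end{remark}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\maketitle

\begin{abstract}
The hard edge of a Muttalib--Borodin process is described by a last passage time whose exponential or geometric weights have parameters $a_i+b_j$ in arithmetic progression. We find all continuous limit laws of such last passage times when $a_i$, $b_j$ and the size of the array are completely arbitrary. Up to affine maps, the limits form a family of Fredholm determinants indexed by an infinite-dimensional simplex. It contains the Fox $H$, Bessel, Gaussian, Baik--Ben Arous--P\'ech\'e and Tracy--Widom laws. We show that the Tracy--Widom law appears if and only if a Lindeberg-type condition holds. We also prove a Berry--Esseen-type estimate, with a matching lower bound in the exponential case. For Muttalib--Borodin processes this gives the phase diagram of the hard edge in all five parameters at once. It is governed by one explicit quantity.
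\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
Place independent weights $W_{ij}$ on an $M\times N$ array, either exponential of rate $a_i+b_j$ or geometric of parameter $e^{-a_i-b_j}$. The last passage percolation (LPP) time is
\begin{equation}
L=\max_{\pi}\sum_{(i,j)\in\pi}W_{ij},
\end{equation}
where $\pi$ runs over up-right paths from $(1,1)$ to $(M,N)$. Betea and Occelli~\cite{bo20} studied the choice
\begin{equation}\label{eq:mb}
a_i=\tfrac{\alpha}{2}+\eta\left(i-\tfrac12\right),\qquad b_j=\tfrac{\alpha}{2}+\theta\left(j-\tfrac12\right).
\end{equation}
With geometric weights, $L$ is then distributed as the largest part of a weighted plane partition. With exponential weights, $e^{-L}$ is distributed as the smallest particle of a Jacobi-like Muttalib--Borodin (MB) ensemble~\cite{mut95,bor99}. Their hard-edge theorem and its LPP versions~\cite[Thms.~2.13, 2.19, 2.21 and 2.25]{bo20} give a limit built from the Fox $H$-kernel. There $\alpha,\eta,\theta$ are fixed and $M,N\to\infty$ in the exponential case. In the geometric case $M=N=\infty$ and $\alpha,\eta,\theta$ tend to $0$ in fixed proportions. The other asymptotic regimes were left as an open question.

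In this paper we remove all assumptions on the parameters, including~\eqref{eq:mb}. The answer resembles the classical theory of triangular arrays of independent random variables. There is a canonical normalization, a compact family of limit laws, a criterion for convergence to the universal one, and a rate.

\paragraph{Related work.}
The closest work is Johansson's~\cite{joh08}. For $a_i=b_i=i^{p}$ with $0<p\le1$, he proved that the correlation kernel converges to the Airy kernel if $p\le1/3$, and to kernels built from Weierstrass products if $p>1/3$. We take from him the products of genus two and the rays of angle $\pi/4$. Finitely many exceptional rows and columns were treated in~\cite{bbp05,bp08}. A version with summable parameters was proposed in~\cite{bp08} and constructed by Dimitrov~\cite{dim24}. Berezin and Strahov~\cite{bs25} obtained the critical kernel of matrix products~\cite{lww23} from a layered LPP model. For~\eqref{eq:mb} with $\eta=\theta$, Byun, Jung and Simm~\cite{bjs26} recently proved a Tracy--Widom limit and a Bessel limit in two scaling regimes. An Airy limit also appears in~\cite{bo21}. Limit shapes are found in~\cite{hmo25}, and universality of the hard edge with respect to the potential in~\cite{wan23}.

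Sufficient conditions for Tracy--Widom fluctuations go back to Johansson~\cite{joh00} in the homogeneous case. Inhomogeneous results include~\cite{gtw02,ek07,emr16}, where the parameters stay away from a double critical point. Our normalization at that point comes from these works, and controlling contours through a differential equation is an idea used in~\cite{emr16}. The rate $N^{-2/3}$ in the homogeneous case is due to El Karoui~\cite{ek06}, whose argument also rests on a cancellation at first order. Full expansions are known for the Laguerre and Bessel kernels~\cite{bor24,yz23}. The limit theorems just listed each concern a prescribed regime. We know of no earlier classification of the limits, and of no earlier necessary and sufficient condition on the parameters.

\paragraph{Main contributions.}
\begin{itemize}
\item We approximate the law of $L$, uniformly in all parameters, by a compact family $(F_\omega)_{\omega\in\Omega}$. Up to affine maps these are exactly the continuous limit laws (Theorems~\ref{thm:main} and~\ref{thm:class}).
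\item We characterize Tracy--Widom convergence and find its rate, which is sharp for exponential weights (Theorems~\ref{thm:class} and~\ref{thm:rate}).
\item We deduce the behavior of the MB hard edge when $\alpha,\eta,\theta,M,N$ vary arbitrarily (Theorem~\ref{thm:mb}).
\end{itemize}
The main technical point is that, in a suitable coordinate, the derivative of the action maps into the upper half-plane, whatever the parameters. This yields contours with uniform estimates. Our results concern one time slice at a time; we do not treat the time-extended kernel of~\cite{bo20}.

\paragraph{Outline.}
Section~\ref{sec:results} contains the statements. The approximation and classification theorems are proven in Section~\ref{sec:proofs}, the rate in Section~\ref{sec:rate}, and the MB result in Section~\ref{sec:mb}. Section~\ref{sec:conclusion} lists some open questions.

\paragraph{Notations.}
We write $\FTW$ for the Tracy--Widom GUE distribution function~\cite{tw94}. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp,\lesssim$ denote comparison up to absolute constants. We let $T_s[f]$ be the operator on $L^2(0,\infty)$ with kernel $f(s+x+y)$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. We freely use $\|XY\|_1\le\|X\|_2\|Y\|_2$, the identity $\det(1-XY)=\det(1-YX)$, and the bounds~\cite{sim05}
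\begin{equation}\label{eq:det}
\begin{split}
|\det(1-X)-\det(1-Y)|&\le\|X-Y\|_1\,e^{1+\|X\|_1+\|Y\|_1},\\
|\det(1-X)-1+\tr X|&\le\|X\|_1^2\,e^{\|X\|_1}.
\end{split}
\end{equation}

\section{Main results}\label{sec:results}

\subsection{The models and their normalization}

Let $(a_i)_{i\le M}$ and $(b_j)_{j\le N}$ be real numbers with $a_i+b_j>0$. In an \emph{exponential model}, $\P(W_{ij}>x)=e^{-(a_i+b_j)x}$ for $x\ge0$. In a \emph{geometric model}, $\P(W_{ij}\ge k)=e^{-(a_i+b_j)k}$ for integers $k\ge0$. In the latter we also allow $M$ or $N$ to be infinite, provided $\sum e^{-a_i}+\sum e^{-b_j}<\infty$. The mean of a weight with parameter $a$ is
\begin{equation}
\varphi(a)=\frac1a\quad\text{(exponential)},\qquad \varphi(a)=\frac1{e^a-1}\quad\text{(geometric)}.
\end{equation}
The shift $(a_i,b_j)\mapsto(a_i-c,b_j+c)$ does not change the model. By monotonicity in $c$, exactly one shift makes all $a_i,b_j$ positive and gives
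\begin{equation}\label{eq:balance}
\sum_i\varphi'(a_i)=\sum_j\varphi'(b_j).
\end{equation}
We call such parameters \emph{balanced}, and we always make this shift. Define
\begin{equation}
\mu=\sum_i\varphi(a_i)+\sum_j\varphi(b_j),\qquad
\sigma^3=\frac12\sum_i\varphi''(a_i)+\frac12\sum_j\varphi''(b_j).
\end{equation}
The shares of the rows and columns in $\sigma^3$ define numbers $u_i,v_j>0$ by
\begin{equation}
u_i^3=\frac{\varphi''(a_i)}{2\sigma^3},\qquad v_j^3=\frac{\varphi''(b_j)}{2\sigma^3}.
\end{equation}
After sorting and padding with zeros, the model determines a point $\omega=(u,v)$ of
\begin{equation}
\Omega=\Big\{(u,v):\ u_1\ge u_2\ge\dots\ge0,\quad v_1\ge v_2\ge\dots\ge0,\quad \sum_i(u_i^3+v_i^3)\le1\Big\}.
\end{equation}
This analogue of the Thoma simplex is compact and metrizable for coordinatewise convergence. For $\omega\in\Omega$ we put $\omega'=(v,u)$ and $\gamma=1-\sum_i(u_i^3+v_i^3)$. Models have $\gamma=0$, but their limits need not.

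\subsection{The limit laws}

With $E(z)=(1-z)e^{z+z^2/2}$, define the meromorphic function
\begin{equation}
\Phi_\omega(\zeta)=e^{\gamma\zeta^3/3}\prod_{i\ge1}\frac{E(-v_i\zeta)}{E(u_i\zeta)}.
\end{equation}
Two special types of points need separate notation. Suppose that $\gamma=0$ and $\sum(u_i+v_i)<\infty$, and let $\kappa=\sum(u_i^2-v_i^2)$.
\begin{itemize}
\item If $\kappa=0$, we say $\omega$ is of \emph{bounded type} and put $s_\omega=-\sum(u_i+v_i)$. For every other point of $\Omega$ we put $s_\omega=-\infty$.
\item If $\kappa\ne0$, we say $\omega$ is of \emph{Gaussian type} and put $\vartheta=\pi/8$ if $\kappa>0$ and $\vartheta=3\pi/8$ if $\kappa<0$. For every other point of $\Omega$ we put $\vartheta=\pi/4$.
\end{itemize}
Let $\Gamma_\omega(r)$ be the upward contour made of the segment of $\re\zeta=r$ between the rays $\arg\zeta=\pm\vartheta$, continued to infinity along these rays. For $x,y>s_\omega$ set
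\begin{equation}\label{eq:f}
f_\omega(x)=\int_{\Gamma_\omega(1/2)}\Phi_\omega(\zeta)e^{-x\zeta}\frac{d\zeta}{2\pi i},\qquad
K_\omega(x,y)=\int_0^\infty f_\omega(x+r)f_{\omega'}(y+r)\,dr.
\end{equation}
These integrals converge by Lemma~\ref{lem:key}. Finally, put $F_\omega(s)=0$ for $s\le s_\omega$ and
\begin{equation}
F_\omega(s)=\det(1-K_\omega)_{L^2(s,\infty)}=\det\big(1-T_s[f_\omega]T_s[f_{\omega'}]\big)\qquad\text{for }s>s_\omega.
\end{equation}
Note that $F_\omega=F_{\omega'}$. Also $f_0=\Ai$, so $F_0=\FTW$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] Each $F_\omega$ is a continuous, log-concave distribution function. The map $\omega\mapsto F_\omega$ is continuous on $\Omega$ in the supremum norm.
\item[(ii)] For every exponential model, $\P(L\le\mu+\sigma s)=F_\omega(s)$ for all $s$.
\item[(iii)] There is a universal function $\epsilon(\sigma)$, tending to $0$ as $\sigma\to\infty$, such that for every geometric model
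\begin{equation}
\sup_{s\in\R}\big|\P(L\le\mu+\sigma s)-F_\omega(s)\big|\le\epsilon(\sigma).
\end{equation}
\item[(iv)] Every $\omega\in\Omega$ is a limit of points of exponential models. It is also a limit of points of geometric models with $\sigma\to\infty$.
\end{enumerate}
\end{thm}

By a \emph{limit law} of a sequence of models we mean a weak limit of $(L_n-c_n)/d_n$, for any choice of $c_n\in\R$ and $d_n>0$.

\begin{thm}\label{thm:class}
\begin{enumerate}
\item[(i)] The non-degenerate limit laws of exponential models are exactly the functions $F_\omega(\lambda s+\lambda')$ with $\omega\in\Omega$, $\lambda>0$ and $\lambda'\in\R$. The continuous limit laws of geometric models are the same functions.
\item[(ii)] A sequence of exponential models has $\FTW$ as a limit law if and only if
\begin{equation}\label{eq:lindeberg}
\max(u_1,v_1)\to0.
\end{equation}
A sequence of geometric models has $\FTW$ as a limit law if and only if~\eqref{eq:lindeberg} holds and $\sigma\to\infty$. In both cases one can take $c_n=\mu_n$ and $d_n=\sigma_n$.
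\end{enumerate}
\end{thm}

\begin{rem}
For balanced exponential parameters, \eqref{eq:lindeberg} reads
\[
\min_{i,j}(a_i,b_j)^3\Big(\sum_i a_i^{-3}+\sum_j b_j^{-3}\Big)\to\infty.
\]
This explains the threshold $p=1/3$ of~\cite{joh08}. It also characterizes Tracy--Widom convergence of the largest eigenvalue of $XX^*$, where $X$ has independent centered complex Gaussian entries of variances $(a_i+b_j)^{-1}$, because that eigenvalue is distributed as $L$~\cite{bp08}.
\end{rem}

\begin{rem}
The point $u=(1,0,\dots)$, $v=0$ gives the normal law with mean $-2$ and variance $1$. Points with $\gamma>0$ and $\sum(u_i+v_i)<\infty$ give, after changes of variables, one-time kernels of~\cite{bbp05,bp08,dim24}. Points with $\gamma=0$, $u=v$ and $u_i\propto i^{-p}$ give the kernels of~\cite{joh08}.
\end{rem}

\subsection{The rate of convergence}

The role of the Lyapunov ratio is played by
\begin{equation}
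\Lambda(\omega)=\sum_i(u_i^5+v_i^5)\le\max(u_1,v_1)^2.
\end{equation}

\begin{thm}\label{thm:rate}
There is an absolute constant $c>0$, and for each $s_0\le0$ a constant $C(s_0)$, such that for all $\omega\in\Omega$
\begin{equation}\label{eq:rate}
c\,\Lambda(\omega)\le\sup_{s\ge s_0}|F_\omega(s)-\FTW(s)|\le C(s_0)\,\Lambda(\omega).
\end{equation}
For every geometric model and every $s\ge s_0$ with $\mu+\sigma s\in\Z$,
\begin{equation}\label{eq:rategeo}
|\P(L\le\mu+\sigma s)-\FTW(s)|\le C(s_0)\big(\Lambda(\omega)+\sigma^{-2}\big).
\end{equation}
\end{thm}

\subsection{The Muttalib--Borodin hard edge}

We return to~\eqref{eq:mb}, with $\eta,\theta\ge0$ and $A:=\alpha+\frac{\eta+\theta}{2}>0$. By~\cite[Section 5.1]{bo20}, the exponential model describes the central slice of the continuous MB process, and the geometric model that of the discrete one. The other slices correspond to deleting the first few rows or columns, which preserves the form~\eqref{eq:mb}. With the convention $1/0=\infty$, put
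\begin{equation}
\begin{gathered}
M_*=\min\Big(M,1+\frac A\eta\Big),\qquad N_*=\min\Big(N,1+\frac A\theta\Big),\\
\cN=\min\Big(M,\ N,\ 1+\frac{A^2}{\eta^2N_*},\ 1+\frac{A^2}{\theta^2M_*}\Big).
\end{gathered}
\end{equation}
Call a sequence \emph{harmonic} if it is not zero and the reciprocals of its non-zero entries form a finite or infinite arithmetic progression.

\begin{thm}\label{thm:mb}
Let $\alpha,\eta,\theta,M,N$ vary arbitrarily along a sequence. In the discrete case assume that $A$ is bounded; constants may then depend on the bound.
\begin{enumerate}
\item[(i)] $\FTW$ is a limit law if and only if $\cN\to\infty$. The right-hand sides of~\eqref{eq:rate} and~\eqref{eq:rategeo} are $O(\cN^{-2/3})$. In the continuous case the distance in~\eqref{eq:rate} is of exact order $\cN^{-2/3}$.
\item[(ii)] In the continuous case, the possible limit points of $\omega$ when $\cN$ stays bounded are exactly the points with $\gamma=0$ such that either
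\begin{enumerate}
\item[(a)] $u$ and $v$ are harmonic and $\sum u_i^2=\sum v_i^2$, or
\item[(b)] one of $u,v$ is harmonic and the other is zero.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
Both regimes of~\cite{bo20} lead to case (a) with two infinite progressions. By the product formula for the Gamma function, $\Phi_\omega$ is then, up to an affine change of variable and an exponential factor,
\[
\Gamma\Big(\frac{\alpha}{2\eta}-\frac\zeta\eta+\frac12\Big)\Big/\Gamma\Big(\frac{\alpha}{2\theta}+\frac\zeta\theta+\frac12\Big).
\]
This is the integrand of the Fox $H$-kernel. In case (b) with an infinite progression, one Gamma function is replaced by a Gaussian, which gives the critical kernel of~\cite{lww23,bs25}.
\end{rem}

\begin{rem}
In the continuous case, if $\eta,\theta>0$ are fixed and $M,N\ge\alpha\to\infty$, then $\cN\asymp_{\eta,\theta}\alpha$. So the hard-to-soft edge transition holds for all real $\eta,\theta>0$, at the exact rate $\alpha^{-2/3}$. On the other hand, letting $\eta,\theta\to0$ and $M,N\to\infty$ with $\alpha$ fixed does not guarantee Tracy--Widom fluctuations. For $\eta=1/n$, $\theta=1/n^2$ and $M=N=n^2$, the quantity $\cN$ stays bounded.
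\end{rem}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:class}}\label{sec:proofs}

\subsection{The action}

We start from the known determinantal formulas. For balanced parameters let
\[
R(\xi)=\frac{\prod_j(b_j+\xi)}{\prod_i(a_i-\xi)}\quad\text{(exponential)},\qquad
R(\xi)=\frac{\prod_j(1-e^{-b_j-\xi})}{\prod_i(1-e^{\xi-a_i})}\quad\text{(geometric)}.
\]
Let $\hat f(x)=\frac1{2\pi i}\int R(\xi)e^{-x\xi}d\xi$. In the exponential case $x>0$ and the contour is a clockwise loop around the $a_i$. In the geometric case $x\in\Z$ and the contour is the segment from $-i\pi$ to $i\pi$. Define $\hat g$ in the same way with $a$ and $b$ exchanged, which replaces $R(\xi)$ by $1/R(-\xi)$.

\begin{prop}[\cite{bp08}; \cite{oko01,bok00} with the Robinson--Schensted--Knuth correspondence]\label{prop:known}
For an exponential model and $r>0$, we have $\P(L\le r)=\det(1-T_r[\hat f]T_r[\hat g])$. For a geometric model and $r\in\Z$, the same formula holds with $T_r[\hat f]$ replaced by the matrix $(\hat f(r+1+i+j))_{i,j\ge0}$, and likewise for $\hat g$.
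\end{prop}

Put $S(\zeta)=\log\big(R(\zeta/\sigma)/R(0)\big)-\mu\zeta/\sigma$. The rescaled function is
\begin{equation}\label{eq:fmodel}
f(x):=\frac{\sigma\hat f(\mu+\sigma x)}{R(0)}=\int e^{S(\zeta)-x\zeta}\frac{d\zeta}{2\pi i},
\end{equation}
and $g(x):=\sigma R(0)\hat g(\mu+\sigma x)$ is the same function for the transposed model.

Let $t(a)=1/a$ and $\tau=\xi$ in the exponential case. Let $t(a)=\frac12\coth\frac a2$ and $\tau=2\tanh\frac\xi2$ in the geometric case. In both cases
\begin{equation}\label{eq:addition}
\varphi(a-\xi)=\varphi(a)-\varphi'(a)\tau+\frac{\varphi''(a)}{2}\,\frac{\tau^2}{1-t(a)\tau}.
\end{equation}
In the geometric case this follows from the addition formula for $\coth$, together with $\varphi=t-\frac12$, $\varphi'=\frac14-t^2$ and $\frac12\varphi''=t(t^2-\frac14)$.

Now $(\log R)'(\xi)=\sum\varphi(a_i-\xi)+\sum\varphi(b_j+\xi)$. When we insert~\eqref{eq:addition}, the terms linear in $\tau$ cancel by~\eqref{eq:balance}. Set $h=0$ in the exponential case and $h=1/(2\sigma)$ in the geometric case. We obtain
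\begin{equation}\label{eq:action}
S(0)=0,\qquad S'(\zeta)=wH(w),\qquad w=\frac{\tanh h\zeta}{h},\qquad H(w)=\int\frac{w}{1-tw}\,\nu(dt),
\end{equation}
where $w=\zeta$ if $h=0$. Here $\nu$ is the probability measure
\[
\nu=\sum_iu_i^3\,\delta_{t(a_i)/\sigma}+\sum_jv_j^3\,\delta_{-t(b_j)/\sigma},
\]
written before sorting. Transposing the model reflects $\nu$. The key fact is that
\begin{equation}\label{eq:herglotz}
\im H(w)=\im w\int\frac{\nu(dt)}{|1-tw|^2}>0\qquad\text{for }\im w>0.
\end{equation}

The function $\log\Phi_\omega$ also satisfies~\eqref{eq:action}, with $h=0$ and
\[
\nu_\omega=\gamma\delta_0+\sum_iu_i^3\delta_{u_i}+\sum_iv_i^3\delta_{-v_i}.
\]
Since $u_i,v_i\le i^{-1/3}$, the map $\omega\mapsto\nu_\omega$ is weakly continuous. For a model, $t_i=t(a_i)/\sigma$ satisfies $t_i\ge h$ and $u_i^3=t_i(t_i^2-h^2)$. Hence $u_i\le t_i\le u_i+h$, and similarly for the columns. Therefore
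\begin{equation}\label{eq:weak}
\omega_n\to\omega\ \text{ and }\ h_n\to0\quad\Longrightarrow\quad\nu_n\to\nu_\omega\ \text{ weakly}.
\end{equation}

\subsection{The contours}

In this subsection $0\le h\le\frac12$, $\nu$ is any probability measure on $[-\frac32,\frac32]$, and $S$ is defined by~\eqref{eq:action}. Introduce the coordinate
\[
Z=h^{-2}\log\cosh h\zeta\qquad(Z=\zeta^2/2\ \text{ if }h=0),
\]
and put $Y=\pi/(2h^2)\in[2\pi,\infty]$. The map $\zeta\mapsto Z$ is conformal from $\{\re\zeta>0,\ 0<\im\zeta<\pi/(2h)\}$ onto $\{0<\im Z<Y\}$, and $dZ=w\,d\zeta$. On this domain $w$ lies in the open first quadrant. Thus
\begin{equation}
\frac{dS}{dZ}=G(Z):=H(w),\qquad\im G>0.
\end{equation}

\begin{lem}\label{lem:geom}
Let $y=\im Z$ and suppose $|\re Z|\le y\le Y$. Then $|w|\asymp|\zeta|\asymp\re\zeta\asymp\sqrt y$. If moreover $y\le Y/2$, then $\im w\asymp\sqrt y$.
\end{lem}

\begin{proof}
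If $h=0$, then $w=\zeta=\sqrt{2Z}$ has argument in $[\pi/8,3\pi/8]$. If $h>0$, we may take $h=1$ by scaling, and $Z$ then ranges over a compact triangle. Near its vertex $0$ we have $w\sim\zeta\sim\sqrt{2Z}$. Away from that vertex, all the quantities are continuous and positive in the stated ranges.
\end{proof}

We use paths $Z(y)=X(y)+iy$, for $1\le y\le Y$, with $X(1)=0$. There are two choices:
\begin{equation}
\text{\emph{straight}:}\quad X\equiv0;\qquad\qquad\text{\emph{adapted}:}\quad X'(y)=-\frac{\re G(Z(y))}{|G(Z(y))|}.
\end{equation}
The adapted path exists up to $y=Y$, because $G$ is holomorphic and non-zero and $|X'|\le1$. Both paths satisfy $|X|\le y$, so Lemma~\ref{lem:geom} applies to them.

The corresponding \emph{contour} in the $\zeta$-plane consists of the segment from $\frac12$ to the point where $Z=i$, then the path, and the mirror image of both. It is oriented upward. By Lemma~\ref{lem:geom}, $\re\zeta\ge\delta$ on the contour for an absolute constant $\delta>0$, and $|d\zeta/dy|\le C$ on the path.

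For a model with $h\le\frac12$, either contour can be used in~\eqref{eq:fmodel}. Indeed, the poles $\sigma a_i$ lie to the right of $\frac12$. In the exponential case $R$ is rational and $\mu+\sigma x>0$, so the loop can be opened in the sector $\re\zeta\ge c|\zeta|$. In the geometric case the endpoints of the contour differ by $i\pi/h=2\pi i\sigma$, which is a period of the integrand when $\mu+\sigma x\in\Z$.

\begin{lem}\label{lem:key}
Let $h_n\to0$, let $\nu_n\to\nu_\omega$ weakly, and let $s>s_\omega$. Use adapted contours if $\omega$ is of Gaussian type, and straight contours otherwise. There are $C,\epsilon>0$ such that, for all large $n$,
\begin{equation}\label{eq:decay}
\re S_n(\zeta)-s\re\zeta\le C-\epsilon\sqrt y\qquad\text{along the path}.
\end{equation}
The contour integrals $f_n(x)=\frac1{2\pi i}\int e^{S_n(\zeta)-x\zeta}d\zeta$ satisfy $|f_n(x)|\le Ce^{-\delta x}$ for $x\ge s$. They converge to $f_\omega$ locally uniformly on $[s,\infty)$, and the integral defining $f_\omega$ converges absolutely there.
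\end{lem}

\begin{proof}
We have $S_n\to\log\Phi_\omega$ locally uniformly on $\C\setminus\{\zeta\in\R:|\zeta|\ge\frac23\}$. Also $G_n\to G_\omega$ locally uniformly on the upper half-plane. By continuous dependence for differential equations, the paths and their derivatives converge on bounded ranges of $y$. It is therefore enough to prove~\eqref{eq:decay} for $y$ larger than some fixed $y_0$.

\emph{Straight contours.} Here $dS=iH(w)\,dy$ and $d\zeta=i\,dy/w$. Thus $d\re\zeta/dy=\im w/|w|^2>0$. By~\eqref{eq:herglotz},
\[
\frac{d\re S_n}{d\re\zeta}=-\int\frac{|w|^2}{|1-tw|^2}\,\nu_n(dt)\le-\int\frac{\nu_n(dt)}{(|t|+1/r)^2}\qquad\text{when }|w|\ge r.
\]
Since $\omega$ is not of Gaussian type, $\int t^{-2}\nu_\omega(dt)=-s_\omega>-s$. By monotone and weak convergence, we can choose $r$ and $\epsilon'>0$ such that the last integral exceeds $-s+\epsilon'$ for all large $n$. Lemma~\ref{lem:geom} now gives~\eqref{eq:decay}.

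\emph{Adapted contours.} Along the path,
\begin{equation}\label{eq:descent}
\frac{d\re S_n}{dy}=-\frac{(\re G_n)^2}{|G_n|}-\im G_n\le-|G_n|.
\end{equation}
By~\eqref{eq:herglotz} and the Schwarz--Pick lemma, $|(\log H_n)'(w)|\le1/\im w$. Integrating along the imaginary axis shows that $r|H_n(ir)|$ is non-decreasing in $r$. Integrating along circular arcs shows that $|H_n(w)|\asymp|H_n(i|w|)|$ in any sector $\im w\ge c|w|$.

In such a sector, dominated convergence gives
\[
H_\omega(w)\to-\int t^{-1}\nu_\omega(dt)=-\kappa\ne0\qquad\text{as }w\to\infty.
\]
So, given any $B$, there is an $r$ such that $r|H_n(ir)|\ge B$ for all large $n$. By Lemma~\ref{lem:geom}, $|G_n|\ge cB/\sqrt y$ for $y_0\le y\le Y_n/2$, where $c$ is absolute and $y_0$ depends on $r$.

By~\eqref{eq:descent}, $\re S_n\le C-cB\sqrt y$ in this range. As $\re S_n$ keeps decreasing, the same bound holds up to $y=Y_n$ with a smaller absolute $c$. Since $\re\zeta\lesssim\sqrt y$, a large enough $B$ gives~\eqref{eq:decay}.

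\emph{Passing to the limit.} For $x\ge s$, the integrand is bounded on the path by $Ce^{-\epsilon\sqrt y-\delta(x-s)}$. This gives the bound on $f_n$. By dominated convergence, $f_n$ tends to the integral of $\Phi_\omega(\zeta)e^{-x\zeta}/(2\pi i)$ over the limiting contour.

The limiting straight path is part of the ray $\arg\zeta=\pi/4$, so the limit is $f_\omega$. On the limiting adapted path, $G_\omega\to-\kappa$. Hence $X'\to\operatorname{sgn}\kappa$ and $\arg\zeta\to\vartheta$. Near that direction $\log\Phi_\omega(\zeta)=-\kappa\zeta^2/2+O(|\zeta|)$, and $\re(\kappa\zeta^2)\ge c|\zeta|^2$. So the contour can be deformed to $\Gamma_\omega(\frac12)$.
\end{proof}

Applied to the constant sequence $(0,\nu_\omega)$, the lemma shows that $f_\omega$ is continuous on $(s_\omega,\infty)$ and is $O(e^{-\delta x})$ at $+\infty$. Hence $F_\omega$ is well defined, is continuous on $(s_\omega,\infty)$, and tends to $1$ at $+\infty$.

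\subsection{Convergence of the distribution functions}

\begin{prop}\label{prop:conv}
Each $F_\omega$ is continuous on $\R$. For any sequence of models with $h_n\to0$ and $\omega_n\to\omega$, we have $\P(L_n\le\mu_n+\sigma_ns)\to F_\omega(s)$ for all $s\in\R$.
\end{prop}

\begin{proof}
First let $s>s_\omega$. By~\eqref{eq:weak}, Lemma~\ref{lem:key} applies to $f_n$. It also applies to $g_n$, with limit $f_{\omega'}$.

For exponential models we claim that $\mu_n+\sigma_ns>0$ for large $n$. Otherwise $\sum_i(u_i^{(n)}+v_i^{(n)})=\mu_n/\sigma_n\le-s$ along a subsequence. The entries are then $O(1/i)$, so $\omega_n\to\omega$ in $\ell^2$ and in $\ell^3$. It follows that $\omega$ is of bounded type with $s_\omega\ge s$, a contradiction. Hence, by Proposition~\ref{prop:known}, the probability equals $\det(1-T_s[f_n]T_s[g_n])$.

For geometric models put $s_n=(\lfloor\mu_n+\sigma_ns\rfloor-\mu_n)/\sigma_n$, so that $s_n\to s$. The probability is given by the same determinant, with $T_s[f_n]$ replaced by the operator whose kernel is the step function
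\begin{equation}\label{eq:step}
f_n\Big(s_n+\frac{i+j+1}{\sigma_n}\Big)\quad\text{on }\Big[\frac i{\sigma_n},\frac{i+1}{\sigma_n}\Big)\times\Big[\frac j{\sigma_n},\frac{j+1}{\sigma_n}\Big),\qquad i,j\ge0,
\end{equation}
and likewise for $g_n$. In both cases Lemma~\ref{lem:key}, used with a slightly smaller $s$, shows that the two operators converge in Hilbert--Schmidt norm to $T_s[f_\omega]$ and $T_s[f_{\omega'}]$. The determinants converge by~\eqref{eq:det}.

By monotonicity in $s$, it remains to prove that $F_\omega(s_\omega+)=0$ when $\omega$ is of bounded type. In that case $u_1,v_1>0$. Take the exponential models with $a_i=1/u_i$ and $b_j=1/v_j$, over the non-zero entries of index at most $n$. Since $\kappa=0$, their balancing shifts tend to $0$. By dominated convergence, $\sigma_n\to1$, $\mu_n\to-s_\omega$ and $\omega_n\to\omega$. As $L_n\ge W_{11}$, the first part of the proof gives
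\[
F_\omega(s_\omega+\epsilon)\le\P(W_{11}\le\epsilon)\le(u_1^{-1}+v_1^{-1})\epsilon.\qedhere
\]
\end{proof}

\subsection{The right tail}

The next result will give tightness, and also the necessity of~\eqref{eq:lindeberg}.

\begin{prop}\label{prop:tail}
Let $\omega\ne0$. On $[0,\infty)$, the function $F_\omega$ is not identically $1$, and it is not of the form $\FTW(\lambda s+\lambda')$ with $\lambda>0$.
\end{prop}

\begin{proof}
By symmetry assume $u_1>0$. Write $f=f_\omega$, $g=f_{\omega'}$ and $\bar F=1-F_\omega$. By~\eqref{eq:det}, for $s\ge0$,
\begin{equation}\label{eq:tail}
\bar F(s)=\int_s^\infty(x-s)f(x)g(x)\,dx+O\big(\|T_s[f]\|_2^2\,\|T_s[g]\|_2^2\big).
\end{equation}
The first pole of $\Phi_\omega$ is $p=1/u_1\ge1$; let $k$ be its order. Move the contour to $\Gamma_\omega(p+2\epsilon)$, with $0<\epsilon<1$ small. This gives
\begin{equation}\label{eq:pole}
f(x)=P(x)e^{-px}+O\big(e^{-(p+2\epsilon)x}\big),\qquad x\ge0,
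\end{equation}
where $P$ is a polynomial of degree exactly $k-1$.

If $v_1>0$, then $g$ has a similar expansion. By~\eqref{eq:tail}, $\bar F(s)$ is asymptotic to a non-zero multiple of $s^de^{-(1/u_1+1/v_1)s}$ for some $d\ge0$. This proves the claim, because
\begin{equation}\label{eq:twtail}
1-\FTW(s)\sim\frac{e^{-\frac43s^{3/2}}}{16\pi s^{3/2}},\qquad s\to\infty.
\end{equation}

Now let $v=0$. Then $\Psi:=\Phi_{\omega'}=e^{\gamma\zeta^3/3}\prod_iE(-u_i\zeta)$ is entire. On $(0,\infty)$ the function $\ell=\log\Psi$ satisfies
\[
\ell'(r)=\int\frac{r^2}{1+tr}\,\nu_\omega(dt),\qquad\ell'''(r)=2\int\frac{\nu_\omega(dt)}{(1+tr)^3}\ \searrow\ 2\gamma\quad(r\to\infty),
\]
and $\nu_\omega$ is supported on $[0,1]$. For $r\ge1$ we therefore have $r/2\le\ell'\le r^2$ and $0\le\ell''\le2r$, and each higher derivative is bounded. Consequently, as $r\to\infty$,
\begin{equation}\label{eq:psi}
\Psi^{(j)}(r)\sim\ell'(r)^j\,\Psi(r),\qquad\Psi(r-\epsilon)/\Psi(r)=O(e^{-cr}).
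\end{equation}

Factor by factor, $|\Psi(r+iy)|\le\Psi(r)$ for $r\ge0$, because $|1+ur+iuy|\le(1+ur)e^{u^2y^2/2}$. Using the contour $\Gamma_{\omega'}(r)$, we get
\begin{equation}\label{eq:gbound}
|g(x)|\le Cr\Psi(r)e^{-rx}\qquad(r\ge1,\ x\ge0).
\end{equation}
Insert~\eqref{eq:pole} and~\eqref{eq:gbound} in~\eqref{eq:tail}. In the error term, bound one factor $\|T_s[g]\|_2$ with a general $r$, and the other with $r=p+2\epsilon$. Uniformly in $r\ge1$ and $s\ge0$, we find
\begin{equation}\label{eq:tail2}
\bar F(s)=\int_s^\infty(x-s)P(x)e^{-px}g(x)\,dx+O\big(r\Psi(r)e^{-(r+p+2\epsilon)s}\big).
\end{equation}

For $\rho\ge1$, integrate in $x$ using the contour $\Gamma_{\omega'}(\rho+1)$, and then move the contour back across $\zeta=\rho$. This gives
\[
\int_0^\infty g(x)e^{\rho x}dx=\Psi(\rho)+\int_{\Gamma_{\omega'}(1/2)}\frac{\Psi(\zeta)}{\zeta-\rho}\,\frac{d\zeta}{2\pi i}.
\]
The last term and its derivatives are bounded as $\rho\to\infty$. Multiply~\eqref{eq:tail2} by $e^{(\rho+p)s}$, take $r=\rho-\epsilon$, and integrate over $s\ge0$. With~\eqref{eq:psi}, we obtain
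\begin{equation}\label{eq:laplace}
\begin{split}
J(\rho):=\int_0^\infty e^{(\rho+p)s}\bar F(s)\,ds&=\frac{P(\partial_\rho)\Psi(\rho)+O(\rho)}{(\rho+p)^2}+O\big(\rho\Psi(\rho-\epsilon)\big)\\
&\sim P_0\,\rho^{-2}\,\ell'(\rho)^{k-1}\,\Psi(\rho),
\end{split}
\end{equation}
where $P_0\ne0$ is the leading coefficient of $P$. In particular $\bar F\not\equiv0$.

Suppose that $F_\omega(s)=\FTW(\lambda s+\lambda')$ on $[0,\infty)$. By~\eqref{eq:twtail} and Laplace's method, $J(\rho)\sim\rho^{-5/2}e^{Q(\rho)}$ for some cubic polynomial $Q$. Comparing with~\eqref{eq:laplace}, the function $\psi=\ell-Q$ satisfies
\[
\psi(\rho)=-\tfrac12\log\rho-(k-1)\log\ell'(\rho)+O(1).
\]
So $\psi\to-\infty$ and $\psi=O(\log\rho)$. The second property forces $Q'''=2\gamma$, and hence $\psi'''\ge0$. Thus $\psi'$ is convex, and its limit at infinity must be $0$ because $\psi=o(\rho)$. A convex function tending to $0$ at infinity is non-negative. So $\psi$ is non-decreasing, a contradiction.
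\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is Proposition~\ref{prop:conv} for a constant sequence.

For (iv), note that every finitely supported $(u,v)$ with $\sum u_i^2=\sum v_i^2$ and $\gamma=0$ comes from an exponential model, namely $a_i=1/u_i$ and $b_j=1/v_j$. Given $\omega$ and $k$, proceed as follows.
\begin{itemize}
\item Keep the first $k$ entries of $u$ and of $v$.
\item Append to each sequence $n$ entries equal to $\epsilon$, where $2n\epsilon^3=\gamma+1/k$ and $n$ is so large that $\epsilon\le1/k$.
\item If the two sums of squares differ, equalize them by appending equal entries to one side. Use so many entries that their cubes sum to at most $1/k$.
\item Sort, and rescale so that all the cubes sum to $1$.
\end{itemize}
The resulting points tend to $\omega$ as $k\to\infty$. Next, given an exponential model $(a,b)$, the geometric models $(\epsilon a,\epsilon b)$ have $\sigma\to\infty$ as $\epsilon\to0$, and their points tend to that of $(a,b)$. A diagonal argument completes (iv).

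For (i), consider an exponential model. The set $\{(s,W):L(W)\le s\}$ is convex, and the density of $W$ is log-concave. Marginals of log-concave functions are log-concave~\cite{pre73}, so $s\mapsto\P(L\le s)$ is log-concave. By (iv) and Proposition~\ref{prop:conv}, every $F_\omega$ is thus non-decreasing and log-concave, with values in $[0,1]$. It tends to $1$ at $+\infty$. It is not constant, by Proposition~\ref{prop:tail} or because $F_0=\FTW$. Concavity of $\log F_\omega$ then forces $F_\omega(-\infty)=0$.

Now let $\omega_n\to\omega$ and fix $s$. Choose points $\tilde\omega_n$ of exponential models within distance $1/n$ of $\omega_n$, such that $|F_{\tilde\omega_n}(s)-F_{\omega_n}(s)|\le1/n$. Proposition~\ref{prop:conv} gives $F_{\tilde\omega_n}(s)\to F_\omega(s)$, and so $F_{\omega_n}(s)\to F_\omega(s)$. The convergence is uniform in $s$, since the limit is a continuous distribution function.

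If (iii) failed, there would be geometric models with $\sigma_n\to\infty$ for which the supremum stays away from $0$. By compactness we may assume $\omega_n\to\omega$. Both distribution functions then converge uniformly to $F_\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For a geometric model, $\varphi(a)=\sum_{k\ge1}e^{-ka}$ gives $\varphi(a+b)\le\varphi''(a)\varphi''(b)$. Hence
\[
\E L\le\sum_{i,j}\varphi(a_i+b_j)\le\sigma^6.
\]
If $\sigma_n$ is bounded along a subsequence, then along it the integer-valued variable $L_n$ has an atom of mass bounded below. Any limit law then has an atom. So a continuous limit law requires $\sigma_n\to\infty$.

Now take a sequence of models with $h_n\to0$ and with a non-degenerate limit law. Let $\omega$ be any limit point of $\omega_n$. By Theorem~\ref{thm:main} and the convergence of types theorem, the limit law is $F_\omega(\lambda s+\lambda')$ for some $\lambda>0$ and $\lambda'$. Conversely, all these laws occur by Theorem~\ref{thm:main}(iv). This proves (i).

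If the limit law is $\FTW$, Proposition~\ref{prop:tail} shows that $0$ is the only limit point of $\omega_n$, which is~\eqref{eq:lindeberg}. The converse follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

The function $\Lambda$ is continuous on $\Omega$, because $\sum_{i>k}(u_i^5+v_i^5)\le k^{-2/3}$. By Theorem~\ref{thm:main}, it is enough to prove~\eqref{eq:rate} for points of exponential models. For a model put $m_k=\int t^k\nu(dt)$. Then
\begin{equation}\label{eq:moments}
m_1^2\le m_2,\qquad h^2\le m_2\le2\Lambda+2h^2,
\end{equation}
and $m_2=\Lambda$ if $h=0$.

\begin{proof}[Proof of the upper bounds]
If the bounds failed, they would fail with unbounded ratio along a sequence of models with $\Lambda+h^2\to0$. So it suffices to prove an $O(m_2)$ bound along such a sequence. We drop the index $n$. Since $\omega\to0$, Lemma~\ref{lem:key} applies with straight contours and $s=s_0$.

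Consider the part of the contour with $y\le Y/2$, including the initial segments. There $|1-tw|\ge c$ for $|t|\le\frac32$, and $w=\zeta+O(h^2|\zeta|^3)$. We integrate the identity
\[
S'=w^2+m_1w^3+w^4\int\frac{t^2\,\nu(dt)}{1-tw}
\]
and use $|\zeta|\ge\delta$. This gives $S=\zeta^3/3+m_1\zeta^4/4+O(m_2|\zeta|^6)$. By~\eqref{eq:moments},
\begin{equation}\label{eq:expand}
e^{S}=e^{\zeta^3/3}\Big(1+\frac{m_1}{4}\zeta^4\Big)+O\Big(m_2|\zeta|^{12}\max\big(|e^S|,|e^{\zeta^3/3}|\big)\Big).
\end{equation}

The straight path is the ray $\arg\zeta=\pi/4$ if $h=0$. If $h>0$, it lies on the curve $|\cosh h\zeta|=1$, that is, $\sinh(h\re\zeta)=\sin(h\im\zeta)$. In both cases $\pi/4\le\arg\zeta\le\pi/2-c$, so $\re\zeta^3\le-c|\zeta|^3$. Together with~\eqref{eq:decay}, this shows that the error in~\eqref{eq:expand} contributes $O(m_2e^{-\delta x})$ to $f(x)$.

When $h>0$, the part $y\ge Y/2$ of the contour contributes $O(h^2e^{-\delta x})$, by~\eqref{eq:decay}. So does the radial continuation from $y=Y/2$ that completes the Airy integrals. Since transposition changes the sign of $m_1$, we obtain for $x\ge s_0$
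\begin{equation}\label{eq:fg}
f=\Ai+\frac{m_1}{4}\Ai^{(4)}+O(m_2e^{-\delta x}),\qquad g=\Ai-\frac{m_1}{4}\Ai^{(4)}+O(m_2e^{-\delta x}).
\end{equation}

Put $U_\pm=T_s[\Ai\pm\tau\Ai^{(4)}]$. The function $\tau\mapsto\det(1-U_+U_-)$ is entire, and it is even because $\det(1-U_+U_-)=\det(1-U_-U_+)$. It is bounded for $|\tau|\le1$, uniformly in $s\ge s_0$. Hence it equals $\FTW(s)+O(\tau^2)$. Taking $\tau=m_1/4$ and using~\eqref{eq:fg} and~\eqref{eq:det} proves the bound for exponential models.

For geometric models, let $\Pi$ be the orthogonal projection of $L^2(0,\infty)$ onto functions that are constant on each $[i/\sigma,(i+1)/\sigma)$. As $\mu+\sigma s\in\Z$, we have $s_n=s$ in~\eqref{eq:step}. So the step kernels take the values of $f$ and $g$ at the midpoints of the cells. For the smooth and rapidly decaying kernels of $U_\pm$, midpoint values and cell averages differ by $O(h^2)$ in Hilbert--Schmidt norm. By~\eqref{eq:fg}, the probability is therefore
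\[
\det(1-\Pi U_+\Pi U_-\Pi)+O(m_2)=\det(1-U_+\Pi U_-\Pi)+O(m_2).
\]
By the Poincar\'e inequality on each cell, $\|(1-\Pi)U_\pm\|_2=O(h)$. Hence $\|U_\pm(1-\Pi)U_\mp\|_1=O(h^2)$. Up to errors $O(h^2)$, the last determinant thus equals $\det(1-U_+U_-\Pi)=\det(1-U_-\Pi U_+)$, and then $\det(1-U_-U_+)$. This proves~\eqref{eq:rategeo}.
\end{proof}

\begin{proof}[Proof of the lower bound]
Suppose that $\sup_{s\ge0}|F_{\omega_n}(s)-\FTW(s)|=o(m_2)$ along a sequence of exponential models. By Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:tail}, $\omega_n\to0$. We may assume that $m_1^2/m_2\to\beta\in[0,1]$.

Now $h=0$, and $\int|t|^3\nu(dt)\le\max(u_1,v_1)\,m_2=o(m_2)$. Expanding one order further, we get
\[
S=\frac{\zeta^3}{3}+\frac{m_1\zeta^4}{4}+\frac{m_2\zeta^5}{5}+o(m_2)|\zeta|^6
\]
on the contour. The argument leading to~\eqref{eq:fg} then gives
\[
f,\,g=\Ai\pm\frac{m_1}{4}\Ai^{(4)}+m_2\chi+o(m_2)e^{-\delta x},\qquad\chi=\frac{\beta}{32}\Ai^{(8)}-\frac15\Ai^{(5)}.
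\]
The function
\[
\Delta_s(\tau,\epsilon)=\det\big(1-T_s[\Ai+\tau\Ai^{(4)}+\epsilon\chi]\,T_s[\Ai-\tau\Ai^{(4)}+\epsilon\chi]\big)
\]
is entire, and even in $\tau$. Therefore
\[
\frac{F_{\omega_n}(s)-\FTW(s)}{m_2}\to V(s):=\Big(\frac{\beta}{32}\partial_\tau^2+\partial_\epsilon\Big)\Delta_s(0,0).
\]
By our assumption, $V$ vanishes on $[0,\infty)$.

Apply the second bound in~\eqref{eq:det} for $|\tau|,|\epsilon|\le1$, and then Cauchy's estimates. As $s\to\infty$, we find
\[
V(s)=-\int_s^\infty(x-s)D(x)\,dx+O\big(s^Ce^{-\frac83s^{3/2}}\big),
\]
where
\[
D=\frac{\beta}{16}\Big(\Ai\Ai^{(8)}-(\Ai^{(4)})^2\Big)-\frac25\Ai\Ai^{(5)}.
\]
The Airy equation gives
\[
\Ai^{(4)}=x^2\Ai+2\Ai',\qquad\Ai^{(5)}=4x\Ai+x^2\Ai',\qquad\Ai^{(8)}=(x^4+28x)\Ai+12x^2\Ai'.
\]
Since $\Ai'/\Ai=-x^{1/2}-\frac1{4x}+O(x^{-5/2})$, it follows that
\[
\frac{D(x)}{\Ai(x)^2}=\Big(\frac25-\frac\beta2\Big)x^{5/2}+\Big(\frac{11\beta}{8}-\frac32\Big)x+O(x^{-1/2}).
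\]
The two coefficients do not vanish for the same $\beta$. So for large $x$, the function $D$ has constant sign and $|D|\ge\Ai^2$. Then $V(s)\ne0$ for large $s$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:mb}}\label{sec:mb}

After balancing, $a_i=a_1+\eta(i-1)$ and $b_j=b_1+\theta(j-1)$, with $a_1+b_1=A$. By symmetry assume $a_1\le b_1$, so that $b_1\asymp A$ and $v_1\le u_1$. Put $m=\min(M,1+a_1/\eta)$. At least $m/2$ indices satisfy $a_i\le2a_1$. Together with an integral comparison, this gives
\begin{equation}\label{eq:sums}
\sum_ia_i^{-p}\asymp m\,a_1^{-p},\qquad\sum_jb_j^{-p}\asymp N_*A^{-p}\qquad(p=2,3,5).
\end{equation}
In the geometric case, $|\varphi'(a)|\lesssim a^{-2}$ and $\varphi''(a)\lesssim a^{-3}$ for all $a>0$, and the reverse bounds hold for bounded $a$. As $A$ is bounded, \eqref{eq:sums} remains true with $a^{-p}$ replaced in the sums by $|\varphi'(a)|$, $\varphi''(a)$ and $\varphi''(a)^{5/3}$ respectively.

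In both cases, \eqref{eq:balance} therefore gives
\begin{equation}\label{eq:mbal}
m/a_1^2\asymp N_*/A^2.
\end{equation}
Since $a_1\le A$, it follows that
\begin{equation}\label{eq:orders}
\sigma^3\asymp m\,a_1^{-3},\qquad u_1^3\asymp1/m,\qquad\Lambda\asymp m^{-2/3},\qquad\sum_jv_j^3\asymp a_1/A.
\end{equation}

\begin{proof}[Proof of (i)]
We claim that $m\asymp\cN$. We use the elementary inequality
\begin{equation}\label{eq:elem}
1+x^2/k\ge k/2\qquad\text{for }x\ge0\text{ and }0<k\le1+x.
\end{equation}
With $x=a_1/\eta$, \eqref{eq:mbal} gives $1+A^2/(\eta^2N_*)\asymp1+x^2/m$. The right-hand side is at least $m/2$ by~\eqref{eq:elem}. If $m<M$, then $m=1+x$ and it is at most $m$. Hence
\[
m\asymp\min\Big(M,\ 1+\frac{A^2}{\eta^2N_*}\Big).
\]
It remains to see that the other two terms in $\cN$ are $\gtrsim m$. First, $N\ge N_*\gtrsim m$ by~\eqref{eq:mbal}. Second, $M_*\le(A/a_1)^2m\asymp N_*$. So~\eqref{eq:elem} with $x=A/\theta$ gives
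\[
1+\frac{A^2}{\theta^2M_*}\gtrsim1+\frac{A^2}{\theta^2N_*}\ge\frac{N_*}{2}\gtrsim m.
\]
This proves the claim.

By~\eqref{eq:orders}, $\max(u_1,v_1)^3\asymp1/\cN$ and $\Lambda\asymp\cN^{-2/3}$. In the discrete case also $\sigma^3\gtrsim\cN$. Part (i) now follows from Theorems~\ref{thm:class} and~\ref{thm:rate}.
\end{proof}

\begin{proof}[Proof of (ii)]
Here $m$ is bounded, so $u_1$ is bounded below. We have $u_i=u_1/(1+(i-1)\eta/a_1)$ for $i\le M$. Along a subsequence, either $M$ is constant or $\eta/a_1$ is bounded below. In both cases $u_i=O(1/i)$. So along a further subsequence, $u$ converges in $\ell^2$ and in $\ell^3$ to a harmonic sequence.

If $N_*$ stays bounded, then $b_1$ and $a_1$ are comparable by~\eqref{eq:mbal}, and the same argument applies to $v$. The relations $\sum u_i^2=\sum v_i^2$ and $\gamma=0$ pass to the limit, which gives (a). If $N_*\to\infty$, then $a_1/A\to0$ by~\eqref{eq:mbal}. Thus $\sum v_j^3\to0$ by~\eqref{eq:orders}, which gives (b).

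Conversely, a point as in (a) is the limit of the models with $a_i=1/u_i$ and $b_j=1/v_j$, over the non-zero entries of index at most $n$. Indeed, their balancing shifts tend to $0$. For a point as in (b) with $v=0$, take the same $a_i$ and $N=n$ equal parameters $b_j=b$, with $nb^{-2}=\sum_{i\le n}u_i^2$. Then $nb^{-3}\to0$, so these models converge to the given point. All these models are of the form~\eqref{eq:mb} up to a shift. They have bounded $\cN$, because $u_1$ stays away from $0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The Fox $H$ law at the Muttalib--Borodin hard edge belongs to a compact family that contains, up to affine maps, every continuous limit of exponential or geometric LPP with row and column parameters. The Tracy--Widom law corresponds to a single point of the parameter space, and $\Lambda$ measures the distance to it. Several questions remain.
\begin{itemize}
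\item We have shown that $F_\omega$ is of Tracy--Widom type only for $\omega=0$. Does $F_\omega$ determine the pair $\{\omega,\omega'\}$ in general?
\item The upper bounds of Theorem~\ref{thm:rate} are proven on half-lines. We expect them to hold uniformly on $\R$.
\item It is natural to ask for a multi-time classification, extending both the extended Fox $H$-kernel of~\cite{bo20} and the line ensembles of~\cite{dim24}.
\item Our contours rely on the positivity~\eqref{eq:herglotz}. An analogue for the log-gamma polymer could lead to a classification at positive temperature.
\end{itemize}

\end{document}
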